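\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Or}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title[Harmonic invariants and the enhanced Brauer category]{Harmonic invariants of the special orthogonal group and the enhanced Brauer category}
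\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Zhang proved that their enhanced Brauer category $\wt\CB(m)$ is equivalent to the category of tensor powers of the natural module for $\SO_m(\C)$. Their proof starts from the first and second fundamental theorems of invariant theory for $\Or_m(\C)$. We give a short elementary proof which uses neither. One linear identity, valid for diagrams and for invariant tensors alike, shows that up to a scalar the determinant is the only harmonic invariant of positive degree. Fullness and faithfulness then follow together, by induction on the degree. The same argument proves both fundamental theorems for $\Or_m(\C)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History}
Let $V=\C^m$ carry a non-degenerate symmetric bilinear form. Two tensors are visibly fixed by $\SO(V)$, namely the form and the determinant. The first fundamental theorem (FFT) of invariant theory says that all invariant tensors are built from these two, and the second fundamental theorem (SFT) lists the relations among the tensors so built. For $\Or(V)$ there are similar statements without the determinant. The classical source is Weyl's book \cite{W}, where the FFT is obtained from the Capelli identities; a geometric proof for $\Or(V)$ is in \cite{ABP}.

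Brauer \cite{B} expressed the FFT for $\Or(V)$ by means of diagrams. Lehrer and Zhang \cite{LZ1,LZ2} did the same for the SFT: the functor from the Brauer category $\CB(m)$ to representations of $\Or(V)$ is full, and its kernel is generated by the antisymmetriser $\Sigma_{m+1}$ \cite[Thm.~4.8]{LZ2}. In \cite{LZ3} they adjoined a generator for the determinant, and proved that the resulting category $\wt\CB(m)$ is equivalent to the category $\CT$ of tensor powers of $V$ as $\SO(V)$-modules \cite[Thm.~6.1]{LZ3}; see also the survey \cite{LZ4}. Their proof is a reduction to $\Or(V)$. Fullness comes from the FFT for that group and the exactness of taking invariants. Faithfulness comes from its SFT and a computation showing that $\Sigma_{m+1}=0$ in $\wt\CB(m)$. Each half needs a further argument for the tensors on which $\Or(V)$ acts by the determinant.

\subsection{This work}
We prove this equivalence (Theorem \ref{thm:main}) directly from the definitions. No fundamental theorem is assumed for any group, and we do not use complete reducibility or the representation theory of the symmetric groups.

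Let $s_{ij}$ and $e_{ij}$ be the transposition and the cap-cup diagram at the places $i,j$. We check that every morphism $x$ from $0$ to $r$, whether in $\wt\CB(m)$ or in $\CT$, satisfies
\begin{equation}\label{eq:key}
(m-1)x+\sum_{j\ne i}(s_{ij}-e_{ij})x=0\qquad(1\le i\le r).
\end{equation}
Suppose that $r\ge1$, that $x\neq0$, and that all contractions of $x$ vanish. Antisymmetrise $x$ in as many places as possible without killing it, say in $k$ places. Then $1\le k\le\min(m,r)$, and adding up \eqref{eq:key} over those places gives
\[
k(m-k)+(r-k)=0.
\]
So $k=m=r$. Hence in either category any non-zero morphism from $0$ to $r$ can be reduced to a non-zero scalar by contractions and at most one pairing with the determinant. In $\wt\CB(m)$ this statement yields faithfulness, and in $\CT$ it yields fullness.

Several ingredients are known. The operator in \eqref{eq:key} is, up to a constant and a renumbering, one of Nazarov's Jucys--Murphy elements \cite{N}. Its sum over $i$ is the usual expression for the Casimir operator in the Brauer algebra (cf.\ \cite{Le}). The closest earlier argument we know is that of Dahlqvist \cite{Da}, who deduces the FFT for the orthogonal, unitary and symplectic groups from such expressions, through the large time limit of Brownian motion. The same elements are used in \cite{BGH} to construct projections onto harmonic tensors. Deducing faithfulness from the non-degeneracy of a pairing is the standard method of negligible morphisms (cf.\ \cite{De}). Lemmas \ref{lem:span} and \ref{lem:sigma} are due to Lehrer and Zhang \cite[Lemma 6.2, Thm.~5.5]{LZ3}; we prove both, the second by a shorter computation. What we have not seen elsewhere is the count above, and its use inside the presented category to obtain the SFT along with the FFT.

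\section{Preliminaries}

Fix an integer $m\ge2$. All categories are $\C$-linear, and $\CC_s^t$ denotes the space of morphisms from $s$ to $t$ in $\CC$. Diagrams are read upwards.

The Brauer category $\CB=\CB(m)$ has objects $\N=\{0,1,2,\dots\}$. A basis of $\CB_s^t$ consists of the diagrams which join $s$ lower and $t$ upper points in pairs. One composes diagrams by stacking them, each closed loop giving a factor $m$, and tensors them by placing them side by side. The strand $I$, the crossing $X$, the cap $A$ and the cup $U$ generate $\CB$. We write $I_r=I^{\ot r}$ and regard $\Sym_r$ as a subset of $\CB_r^r$.

Let $P_r\in\CB_{2r}^0$ and $Q_r\in\CB_0^{2r}$ be the diagrams which join $i$ to $r+i$ for $1\le i\le r$. If $\CC$ is a tensor category with objects $\N$ which receives a tensor functor from $\CB$ fixing the objects, then bending strands gives an isomorphism
\begin{equation}\label{eq:bend}
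\CC_s^t\overset{\sim}{\lr}\CC_0^{t+s},\qquad f\mapsto(f\ot I_s)Q_s,
\end{equation}
with inverse $x\mapsto(I_t\ot P_s)(x\ot I_s)$. For $x\in\CC_0^r$ we put $x^*=P_r(x\ot I_r)\in\CC_r^0$.

For distinct $i,j\in\{1,\dots,r\}$, let $s_{ij}\in\Sym_r$ be the transposition of $i$ and $j$. The \emph{contraction} $c_{ij}\in\CB_r^{r-2}$ caps the lower points $i,j$ and keeps the other strands in order. The diagram $e_{ij}\in\CB_r^r$ is $c_{ij}$ followed by the insertion of a cup at the places $i,j$. Call $x\in\CC_0^r$ \emph{harmonic} if $c_{ij}x=0$ for all $i\neq j$. The harmonic elements form a subspace which is stable under $\Sym_r$ and is killed by every $e_{ij}$.

For $K\subseteq\{1,\dots,r\}$, let $\Sigma_K=\sum_{\sigma\in\Sym(K)}\ve(\sigma)\sigma\in\CB_r^r$, where $\ve$ is the sign. When $K=\{1,\dots,r\}$ we write $\Sigma_r$. Sorting permutations by the image of $l$ gives
\begin{equation}\label{eq:coset}
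\Sigma_{K\cup\{l\}}=\Big(1-\sum_{j\in K}s_{jl}\Big)\Sigma_K\qquad(l\notin K).
\end{equation}

\section{The category $\CT$}\label{s:T}

Let $v_1,\dots,v_m$ be an orthonormal basis of $V$, and let $\CT$ be the symmetric tensor category with objects $V^{\ot r}$, indexed by $r\in\N$, and morphisms
\[
\CT_s^t=\Hom_{\SO(V)}(V^{\ot s},V^{\ot t}).
\]
Thus $\CT_0^r=(V^{\ot r})^{\SO(V)}$. Brauer diagrams act in the usual way: $X$ exchanges two factors, $A$ is the form, and $U$ is $\sum_av_a\ot v_a$. Since $\dim V=m$, the element $\Sigma_{m+1}$ acts as zero.

Put $\Lambda=\Sigma_m(v_1\ot\dots\ot v_m)\in\CT_0^m$. This tensor is alternating, and it is harmonic because $c_{ij}=c_{ij}s_{ij}$. If $w=w_1\ot\dots\ot w_m$ and $d$ is the determinant of $w_1,\dots,w_m$ in our basis, then $\Lambda^*w=d$ and $\Sigma_mw=d\Lambda$. Hence $\Lambda\Lambda^*=\Sigma_m$.

\begin{lemma}\label{lem:keyT}
Every $x\in\CT_0^r$ satisfies \eqref{eq:key}.
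\end{lemma}

\begin{proof}
Let $E_{ab}$ be the matrix units, and let a superscript $(j)$ denote action on the $j$th factor. As $E_{ab}-E_{ba}$ lies in the Lie algebra of $\SO(V)$,
\[
\sum_{j=1}^r(E_{ab}-E_{ba})^{(j)}x=0 .
\]
Apply $E_{ba}^{(i)}$ and sum over $a,b$. The term $j=i$ gives $(m-1)x$, since $\sum_{a,b}E_{ba}(E_{ab}-E_{ba})=(m-1)\id_V$. A term $j\ne i$ gives $(s_{ij}-e_{ij})x$, since $s_{ij}=\sum_{a,b}E_{ba}^{(i)}E_{ab}^{(j)}$ and $e_{ij}=\sum_{a,b}E_{ba}^{(i)}E_{ba}^{(j)}$.
\end{proof}

\section{The enhanced Brauer category $\wt\CB(m)$}

\subsection{Definition of $\wt\CB(m)$}

\begin{definition}[{\cite[Def.~5.1]{LZ3}}]\label{def:B}
The category $\wt\CB=\wt\CB(m)$ is the strict symmetric tensor category with objects $\N$ and symmetry given by $X$, generated by $I,X,A,U$ and a morphism $\Delta\in\wt\CB_0^m$, with the following relations:
\begin{enumerate}
\item the relations which hold among $I,X,A,U$ in $\CB(m)$;
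\item $c_{i,i+1}\Delta=0$ for $1\le i<m$;
\item $s_{i,i+1}\Delta=-\Delta$ for $1\le i<m$;
\item $\Delta\Delta^*=\Sigma_m$, where $\Delta^*=P_m(\Delta\ot I_m)$.
\end{enumerate}
\end{definition}

By (2) and (3), $\Delta$ is harmonic and $\sigma\Delta=\ve(\sigma)\Delta$ for all $\sigma\in\Sym_m$.

\begin{remark}
We have made explicit two conventions of the diagram calculus in \cite{LZ3}. The first is that strands slide across $\Delta$, which is the meaning of the word `symmetric'; a sliding relation is listed in \cite[\S3.1]{LZ4}. The second is that $\Delta^*$ is obtained by bending down the legs of $\Delta$, as in the proof of \cite[Lemma~6.2]{LZ3}. Both hold for $\Lambda$ in $\CT$, so any presentation of $\CT$ must imply them. Bending with nested caps instead of $P_m$ multiplies $\Delta^*$ by $(-1)^{m(m-1)/2}$, and gives the same category after $\Delta$ is rescaled by a square root of this sign. Finally, our $\Lambda$ is $m!$ times the tensor of \cite[Example~4.1]{LZ3}; this is the normalisation which relation (4) requires.
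\end{remark}

\subsection{Some computations in $\wt\CB(m)$}
A \emph{standard diagram} in $\wt\CB_0^r$ is a morphism $\sigma(\Delta^{\ot a}\ot U^{\ot b})$ with $\sigma\in\Sym_r$, $a\in\{0,1\}$ and $am+2b=r$. It divides $\{1,\dots,r\}$ into \emph{blocks}: the two ends of each cup form a block, and so do the $m$ legs of $\Delta$ if $a=1$.

\begin{lemma}\label{lem:span}
The standard diagrams span $\wt\CB_0^r$. In particular $\wt\CB_0^r$ is finite dimensional, and $\wt\CB_0^0$ is spanned by the empty diagram $I_0$.
\end{lemma}

\begin{proof}
In a word in the generators with source $0$, slide each $\Delta$ to the left edge and then to the bottom. The word becomes $D\Delta^{\ot a}$, with $D$ a Brauer morphism. Applying \eqref{eq:bend} to relation (4) gives $\Delta\ot\Delta=(\Sigma_m\ot I_m)Q_m$, which is a Brauer morphism. So $\wt\CB_0^r$ is spanned by the $D\Delta^{\ot a}$ with $a\le1$ and $D$ a Brauer diagram. Such an element is zero if $D$ joins two lower points, because $\Delta$ is harmonic. Otherwise it is standard.
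\end{proof}

\begin{lemma}\label{lem:sigma}
In $\wt\CB$ we have $\Sigma_{m+1}=0$. Hence $\Sigma_K=0$ whenever $|K|>m$.
\end{lemma}

\begin{proof}
Let $\tr$ be the operation of closing the leftmost strand of an endomorphism. On $m+1$ strands, $\tr(I_{m+1})=mI_m$ and $\tr(s_{1j})=I_m$. So \eqref{eq:coset}, with $l=1$ and $K=\{2,\dots,m+1\}$, gives $\tr(\Sigma_{m+1})=(m-m)\Sigma_m=0$.

Put $\phi=(\Delta^*\ot I)\Sigma_{m+1}(\Delta\ot I)$, and carry $\Delta$ round to the top. In the picture a thick line stands for $m$ strands.
\[
\begin{tikzpicture}[scale=.7,bx/.style={draw,fill=white,minimum height=5mm}]
\node at (-1.8,0) {$\phi\;=$};
\draw[line width=2pt] (0,-1.3)--(0,1.3);
\draw (1.2,-1.8)--(1.2,3.3);
\node[bx,minimum width=16mm] at (.6,0) {$\Sigma_{m+1}$};
\node[bx] at (0,1.3) {$\Delta^*$};
\node[bx] at (0,-1.3) {$\Delta$};
\node at (2.8,0) {$=$};
\begin{scope}[xshift=5.2cm]
\draw[line width=2pt,rounded corners=7pt] (0,1.3)--(0,-1.3)--(-1.4,-1.3)--(-1.4,3.3)--(0,3.3)--(0,2.3);
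\draw (1.2,-1.8)--(1.2,3.3);
\node[bx,minimum width=16mm] at (.6,0) {$\Sigma_{m+1}$};
\node[bx] at (0,1.3) {$\Delta^*$};
\node[bx] at (0,2.3) {$\Delta$};
\end{scope}
\end{tikzpicture}
\]
By relation (4), $\phi=\tr^m\big((\Sigma_m\ot I)\Sigma_{m+1}\big)=m!\,\tr^m(\Sigma_{m+1})=0$. Using (4) again,
\[
(m!)^2\,\Sigma_{m+1}=(\Sigma_m\ot I)\Sigma_{m+1}(\Sigma_m\ot I)=(\Delta\ot I)\,\phi\,(\Delta^*\ot I)=0.
\]
The last assertion follows by conjugation and \eqref{eq:coset}.
\end{proof}

\begin{lemma}\label{lem:keyB}
Every $x\in\wt\CB_0^r$ satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
We may assume that $x$ is standard. If $\{p,q\}$ is a cup of $x$ and $l\notin\{p,q\}$, then
\begin{equation}\label{eq:cup}
e_{lp}\,x=s_{lq}\,x,
\end{equation}
since on both sides $\{l,p\}$ is a cup, the strand which ended at $l$ now ends at $q$, and nothing else has changed.

Fix $i$, and for each block $J$ put $x_J=\sum_{j\in J\setminus\{i\}}(s_{ij}-e_{ij})x$. It suffices to show that $x_J=(1-m)x$ if $i\in J$, and $x_J=0$ if $i\notin J$.

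(a) If $J=\{i,j\}$ is a cup, then $s_{ij}x=x$ and $e_{ij}x=mx$.

(b) If $J$ is the set of legs of $\Delta$ and $i\in J$, then $s_{ij}x=-x$ and $e_{ij}x=0$ for each of the $m-1$ other legs $j$.

(c) If $J=\{p,q\}$ is a cup and $i\notin J$, then the four terms of $x_J$ cancel in pairs by \eqref{eq:cup}.

(d) If $J$ is the set of legs of $\Delta$ and $i\notin J$, then $i$ lies on a cup $\{i,q\}$, and \eqref{eq:cup} gives $x_J=\sum_{j\in J}s_{ji}x-\sum_{j\in J}s_{jq}x$. For any $l\notin J$ we have $\Sigma_{J\cup\{l\}}=0$ by Lemma \ref{lem:sigma}, while $\Sigma_Jx=m!\,x$. So $\sum_{j\in J}s_{jl}x=x$ by \eqref{eq:coset}, and $x_J=x-x=0$.
\end{proof}

\section{The functor $\CF$ and invariant theory}

\subsection{The main theorem}

\begin{theorem}[{Lehrer--Zhang \cite[Thm.~6.1]{LZ3}}]\label{thm:main}
The action of Brauer diagrams on tensor powers of $V$ extends to a tensor functor $\CF:\wt\CB(m)\lr\CT$ with $\CF(r)=V^{\ot r}$ and $\CF(\Delta)=\Lambda$. This functor is an equivalence of categories.
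\end{theorem}

The proof rests on the following lemma, which treats the two categories together.

\begin{lemma}\label{lem:harm}
Let $\CC$ be $\wt\CB$ or $\CT$, let $r\ge1$, and let $x\in\CC_0^r$ be harmonic and non-zero. Then $r=m$ and $\Sigma_mx\ne0$.
\end{lemma}

\begin{proof}
Choose $K\subseteq\{1,\dots,r\}$ of largest size $k$ such that $y=\Sigma_Kx\neq0$. Then $k\ge1$ because $x\neq0$, and $k\le m$ because $\Sigma_{m+1}=0$ in $\CC$. For distinct $i,j\in K$ we have $s_{ij}y=-y$. For $j\notin K$ we have $\Sigma_{K\cup\{j\}}x=0$, so $\sum_{i\in K}s_{ij}y=y$ by \eqref{eq:coset}.

By Lemma \ref{lem:keyT} or \ref{lem:keyB}, $y$ satisfies \eqref{eq:key}. As $y$ is harmonic, this reads $(m-1)y+\sum_{j\ne i}s_{ij}y=0$. Sum over $i\in K$, separating the terms with $j\in K$ from those with $j\notin K$:
\[
0=k(m-1)y-k(k-1)y+(r-k)y=\big(k(m-k)+(r-k)\big)y .
\]
The integers $k(m-k)$ and $r-k$ are non-negative, so both vanish. Thus $k=m=r$, and $\Sigma_mx=y\neq0$.
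\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in \S\ref{s:T} that $\Lambda$ satisfies the relations of Definition \ref{def:B}, so $\CF$ exists. It is bijective on objects and commutes with \eqref{eq:bend}. We therefore need only show that $\CF:\wt\CB_0^r\to\CT_0^r$ is bijective for each $r$. Let $\CC$ be $\wt\CB$ or $\CT$, with diagrams acting on $\CT$ through $\CF$. We claim that
\begin{equation}\label{eq:sep}
\text{if $0\ne x\in\CC_0^r$, then $Dx\ne0$ for some $D\in\wt\CB_r^0$.}
\end{equation}
For $r=0$ take $D=I_0$. Let $r\ge1$. If some $c_{ij}x$ is non-zero, apply induction on $r$ to it. Otherwise $x$ is harmonic, so Lemma \ref{lem:harm} gives $r=m$ and $\Delta\Delta^*x=\Sigma_mx\ne0$, and we take $D=\Delta^*$. This proves \eqref{eq:sep}.

Take $\CC=\wt\CB$ and $x\ne0$. By \eqref{eq:sep} and Lemma \ref{lem:span}, $Dx=cI_0$ for some $D$ and some scalar $c\ne0$. Then $\CF(D)\CF(x)=c$, so $\CF(x)\ne0$. Thus $\CF$ is injective on $\wt\CB_0^r$.

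Take $\CC=\CT$. Then \eqref{eq:sep} embeds $\CT_0^r$ in the dual space of $\wt\CB_r^0$. By \eqref{eq:bend} and Lemma \ref{lem:span},
\[
\dim\CT_0^r\le\dim\wt\CB_r^0=\dim\wt\CB_0^r<\infty ,
\]
so the injection $\CF:\wt\CB_0^r\to\CT_0^r$ is also surjective.
\end{proof}

\begin{remark}
The theorem is stated over $\C$, as in \cite{LZ3}. The last step of Lemma \ref{lem:harm} uses characteristic zero, and we make no claim about positive characteristic.
\end{remark}

\subsection{The full orthogonal group}
The two theorems from which the proof in \cite{LZ3} starts follow from the same argument. Let $\overline\CB$ be the quotient of $\CB(m)$ by the tensor ideal generated by $\Sigma_{m+1}$, and let $\CT'\subset\CT$ be the subcategory of $\Or(V)$-equivariant maps.

\begin{corollary}[{cf.\ \cite[Thm.~4.8]{LZ2}}]
The action of Brauer diagrams induces an equivalence $\overline\CB\lr\CT'$.
\end{corollary}

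\begin{proof}
The identity \eqref{eq:key} holds in $\CT'$ by Lemma \ref{lem:keyT}, and in $\overline\CB$ by cases (a) and (c) of Lemma \ref{lem:keyB}. So the proof of Lemma \ref{lem:harm} applies to both categories. In both, however, $\Sigma_m$ kills every morphism $x$ from $0$ to $m$. In $\overline\CB$ this is because each diagram contains a cup. In $\CT'$ it is because $\Sigma_mx$ is an $\Or(V)$-invariant multiple of $\Lambda$, and a reflection sends $\Lambda$ to $-\Lambda$. Hence there is no non-zero harmonic element of positive degree, and \eqref{eq:sep} holds with $D$ a product of contractions. The last two paragraphs of the proof of Theorem \ref{thm:main} now apply with $\overline\CB,\CT'$ in place of $\wt\CB,\CT$.
\end{proof}

\end{document}
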